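\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{remark}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\def\Sym{\mathfrak{S}}
\def\C{\mathbb{C}}
\def\SL{\mathrm{SL}}
\def\GL{\mathrm{GL}}
\def\SYT{\mathrm{SYT}}
\def\wt{\mathrm{wt}}
\def\inv{\mathrm{inv}}
\def\N{\mathcal{N}}

\begin{document}

\title[Negative entries in the Specht-to-web transition matrix]{Honeycombs, chord diagrams and negative entries in the Specht-to-web transition matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the shape $(n,n)$, Rhoades proved that the Specht basis expands nonnegatively in the $\SL_2$-web basis, and Hwang, Jang and Oh showed that the coefficients count web permutations. On computational evidence, Rhoades suggested that the transition matrix for the shape $(n,n,n)$ and Kuperberg's $\SL_3$-web basis is likewise unitriangular and nonnegative. Russell and Tymoczko proved the unitriangularity. We show that the nonnegativity is false. It fails for every $n\geq2000$, and in all but an exponentially small proportion of the rows. The largest entry and the most negative entry both have absolute value $2^{\Theta(n^2)}$. Nonnegativity also fails for the analogous bases of $\SL_N$-webs for every $N\geq3$.
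\end{abstract}

\keywords{Web bases; Specht modules; transition matrices; chord diagrams; puzzles.}
\maketitle

\section{Introduction}

Write $\SYT(\lambda)$ for the set of standard Young tableaux of shape $\lambda$. When $\lambda$ is a rectangle with $N$ rows and $n$ columns, the irreducible $\Sym_{Nn}$-representation indexed by $\lambda$ is the space of multilinear $\SL_N$-invariants of $Nn$ vectors $z_1,\ldots,z_{Nn}\in\C^N$. Its {\em Specht basis} consists of the polytabloids
$$
\Delta_T:=\prod_{(i_1<\cdots<i_N)\text{ a column of }T}\det(z_{i_1},\ldots,z_{i_N}),\qquad T\in\SYT(\lambda).
$$
For $N=2$ there is a second classical basis, the {\em web basis}, indexed by noncrossing matchings. Russell and Tymoczko~\cite{RT19} showed that the transition matrix is unitriangular and conjectured that it is nonnegative. Rhoades~\cite{Rh} proved their conjecture, and Hwang, Jang and Oh~\cite{HJO} found what the entries count.

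\begin{thm}[Rhoades; Hwang, Jang and Oh]\label{thm:two}
For the shape $(n,n)$, each coefficient of a polytabloid in the web basis is the cardinality of an explicit set of web permutations in $\Sym_n$. In particular, it lies between $0$ and $n!$.
\end{thm}

Much more is known about this matrix. Im and Zhu~\cite{IZ} determined its zero entries, and Heard and Kujawa~\cite{HK} extended the positivity to Hecke algebras and all two-row shapes. The row of the tableau filled in reading order sums to an Euler number~\cite{HJO}. One of its entries is a Genocchi number, which Dong, Lin and Pan~\cite{DLP} refined by the Seidel triangle, using Nakamigawa's expansions of chord diagrams~\cite{Na}.

It is natural to ask whether this theory extends beyond two rows. For $N=3$, Kuperberg's non-elliptic webs~\cite{Ku} give a basis $\{[W_T]:T\in\SYT(n,n,n)\}$, recalled in Section~\ref{sec:webs}. Define integers $a_{TT'}$ by
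\begin{equation}\label{eq:a}
\Delta_T=\sum_{T'\in\SYT(n,n,n)}a_{TT'}\,[W_{T'}].
\end{equation}
For instance, $\det(z_1,z_3,z_5)\det(z_2,z_4,z_6)$ is the sum of all five webs with $n=2$. Rhoades~\cite[Section~1]{Rh} reported computational evidence for the following statement, which we record as a conjecture.

\begin{conj}[Rhoades]\label{conj}
For every $n$, the matrix $(a_{TT'})$ is unitriangular with nonnegative entries.
\end{conj}

Russell and Tymoczko~\cite{RT22} proved the unitriangularity. The $\SL_3$-web basis is known to differ from the dual canonical basis~\cite{KK} and from the Kazhdan--Lusztig basis~\cite{HRT}, and it was recently used to produce exponentially large $\mu$-coefficients~\cite{GLTV}. These results concern other matrices, and to our knowledge the signs in~\eqref{eq:a} have remained undecided.

We disprove the nonnegativity. The {\em word} $\omega(T)$ of a tableau $T$ has as its $j$th letter the index of the row containing $j$. A {\em factor} of a word is a block of consecutive letters.

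\begin{thm}\label{thm:local}
Let $T\in\SYT(n,n,n)$, and suppose that $1^m2^m3^m$ is a factor of $\omega(T)$.
\begin{enumerate}
\item If $m\geq2000$, then $a_{TT'}<0$ for some $T'$.
\item If $m$ exceeds a suitable absolute constant, then there are $T'$ and $T''$ with
$$
a_{TT'}\leq-2^{m^2/40000}\quad\text{and}\quad a_{TT''}\geq2^{m^2/40000}.
$$
\end{enumerate}
\end{thm}

Since the hypothesis is local, the failure is typical. We also obtain the order of growth of the entries, which is far beyond the bound $n!$ of Theorem~\ref{thm:two}.

\begin{thm}\label{thm:global}
The matrix $(a_{TT'})$ has the following properties.
\begin{enumerate}
\item For $n\geq2000$, the polytabloid $\prod_{i=1}^n\det(z_i,z_{n+i},z_{2n+i})$ has a negative coefficient in the web basis.
\item Both $\max a_{TT'}$ and $-\min a_{TT'}$ are $2^{\Theta(n^2)}$ as $n\to\infty$.
\item There is a constant $\rho<1$ such that the proportion of rows without a negative entry is $O(\rho^n)$.
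\end{enumerate}
\end{thm}

The construction of $W_T$ extends to every $N$ and gives web bases of the kind studied by Westbury~\cite{We}, Fontaine~\cite{Fo} and Elias~\cite{El}. Among these bases, positivity is special to $N=2$.

\begin{thm}\label{thm:rank}
For every $N\geq3$, Theorem~\ref{thm:local} holds for rectangles with $N$ rows and the $\SL_N$-web basis defined in Section~\ref{sec:rank}.
\end{thm}

\begin{remark}
The diagonal entries $a_{TT}$ equal $1$, so no rescaling of the webs can restore nonnegativity. The proof names the rows that contain negative entries, but it does not single out a column. We have not optimized the constants.
\end{remark}

The idea of the proof is to confine the vectors to three planes. Every web then vanishes or reduces to three chord diagrams joined by a triangular honeycomb. The coefficients of the honeycomb in terms of chord diagrams grow like $2^{cm^2}$, yet a certain positively weighted sum of them is small. They therefore have large values of both signs. A polytabloid has only small coefficients, so at the first order where large values appear, they must be cancelled by web coefficients of both signs.

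Section~\ref{sec:honey} recalls webs and proves the two facts about the honeycomb. Section~\ref{sec:planes} carries out the reduction to chord diagrams. Theorems~\ref{thm:local} and~\ref{thm:global} are proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:rank} in Section~\ref{sec:rank}.

\section{Webs and the honeycomb}\label{sec:honey}

\subsection{$\SL_3$-webs}\label{sec:webs}

Let $V=\C^3$ have basis $e_1,e_2,e_3$ and dual basis $e_1^*,e_2^*,e_3^*$, with indices read modulo $3$. A {\em web} is an oriented graph embedded in a disk, whose boundary vertices ({\em legs}) are univalent and whose interior vertices are trivalent sources or sinks. It is {\em non-elliptic} if it has no closed component and every interior face has at least six sides.

An inward leg takes a vector as input and an outward leg takes a covector. The {\em invariant} $[W]$ of a web $W$ is the following multilinear function of the inputs. Inputs $e_i$ or $e_i^*$ prescribe the color $i$ at a leg. We sum, over all proper edge colorings by $\{1,2,3\}$ with the prescribed colors, the product over the interior vertices of the sign $\varepsilon_{abc}$ of the three colors read counterclockwise; compare~\cite{FP}. If $W$ has $3m$ more inward than outward legs, then applying $g\in\GL_3$ to all inputs multiplies $[W]$ by $(\det g)^m$.

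Two adjacent interior vertices form an $\mathsf H$. If its outer edges have colors $a,b,c,d$ in counterclockwise order, with $a,b$ at the same vertex, then it contributes
\begin{equation}\label{eq:H}
\sum_j\varepsilon_{abj}\varepsilon_{jcd}=\delta_{ac}\delta_{bd}-\delta_{ad}\delta_{bc}.
\end{equation}
So a crossing equals two parallel strands plus an $\mathsf H$. A circle equals $3$, a bigon equals $-2$ times a strand, and a square equals the sum of its two smoothings. These are the relations used in~\cite{PPR,RT22}.

We use Tymoczko's construction~\cite{Ty} of $W_T$. Write $\omega(T)$ along a horizontal line. Match the letters $1$ with later letters $2$ as parentheses and join them by semicircles above the line, called {\em left arcs}. Match the letters $2$ with later letters $3$ in the same way by {\em right arcs}. Orient all arcs toward their letter $2$, and let the two arcs and the leg at each letter $2$ meet in a sink. Finally, replace each crossing by the $\mathsf H$ compatible with the orientations. The webs $W_T$ are exactly the non-elliptic webs with $3n$ inward legs and no outward leg~\cite{Ty}, and their invariants form a basis~\cite{Ku}.

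We shall read $W_T$ from left to right. Identify $\Lambda^2V$ with $V^*$ by $z\wedge z'\mapsto\det(z,z',\cdot)$. Take a generic vertical line, and let $\lambda=(\lambda_1,\lambda_2,\lambda_3)$ count the letters to its left. The line meets $\lambda_1-\lambda_2$ left arcs and $\lambda_2-\lambda_3$ right arcs. The part of $W_T$ to its left sends the inputs, $\GL_3$-equivariantly, to a {\em state} in a tensor product with a factor $V$ for each of these left arcs, a factor $\Lambda^2V$ for each right arc, and a factor $\det^{\lambda_3}$. The highest weight of this space is $\lambda$. The $\lambda$-weight space is spanned by the {\em top state}, which has $e_1$ on the left arcs and $e_1\wedge e_2=e_3^*$ on the right arcs.

For a word $\sigma$ put $e_\sigma:=(e_{\sigma_1},e_{\sigma_2},\ldots)$. Write $\sigma\preceq\sigma'$ if, for all $i$ and $j$, the first $j$ letters of $\sigma$ include at most as many letters $\leq i$ as those of $\sigma'$. The next lemma is a version of results in~\cite{KK,RT22}.

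\begin{lem}\label{lem:tri}
Both $\Delta_T(e_\sigma)$ and $[W_T](e_\sigma)$ vanish unless $\sigma\preceq\omega(T)$, and both equal $1$ for $\sigma=\omega(T)$. Consequently $a_{TT}=1$, and $a_{TT'}=0$ unless $\omega(T')\preceq\omega(T)$.
\end{lem}

\begin{proof}
The entries $\leq j$ of a column of $T$ fill its top cells, and they must receive distinct colors. This gives the claims for $\Delta_T$. The vanishing of $[W_T](e_\sigma)$ holds because the weight of a nonzero state is dominated by $\lambda$. The input $e_{\omega(T)}$ produces the top state on every vertical line: this is clear at each letter, and at each $\mathsf H$ it follows from~\eqref{eq:H} and $e_3^*(e_1)=0$. For the last assertion, evaluate~\eqref{eq:a} at $e_{\omega(T')}$, where $\omega(T')$ is any maximal word with $a_{TT'}\neq0$.
\end{proof}

\subsection{A cancellation in the honeycomb}

Cut an equilateral triangle of side $k$ into $k^2$ unit triangles, and number its sides $1,2,3$ counterclockwise. The {\em honeycomb} of size $k$ is the dual web, with all legs inward; see Fig.~\ref{fig:honey}. Denote its invariant by $\Theta_k(u;v;w)$, where $u=(u_1,\ldots,u_k)$, $v$ and $w$ are the inputs on the three sides.

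\begin{figure}[ht]
\centering
\begin{tikzpicture}[x={(1.3cm,0cm)},y={(0.65cm,1.126cm)}]
\foreach \i/\j in {0/0,1/0,2/0,0/1,1/1,0/2}{
 \draw[black!25] (\i,\j)--(\i+1,\j)--(\i,\j+1)--cycle;
 \draw[thick] (\i+0.5,\j)--(\i+0.333,\j+0.333)--(\i,\j+0.5);
 \draw[thick] (\i+0.333,\j+0.333)--(\i+0.5,\j+0.5);}
\foreach \i/\j in {0/0,1/0,0/1}{
 \draw[thick] (\i+1,\j+0.5)--(\i+0.667,\j+0.667)--(\i+0.5,\j+1);
 \draw[thick] (\i+0.667,\j+0.667)--(\i+0.5,\j+0.5);}
\foreach \i in {1,2,3}{
 \node[below] at (\i-0.5,0) {$u_{\i}$};
 \node[right] at (3.5-\i,\i-0.4) {$v_{\i}$};
 \node[left] at (-0.05,3.6-\i) {$w_{\i}$};}
\end{tikzpicture}
\caption{The honeycomb of size $3$.}\label{fig:honey}
\end{figure}

Let $U_i$ be the plane spanned by $e_i$ and $e_{i+1}$, and let $\eta_i:=e_{i+2}^*$ be the covector vanishing on it. We write a vector $z\in U_i$ as
$$
z=x_ze_i+y_ze_{i+1}.
$$
When the inputs on side $i$ lie in $U_i$, the invariant $\Theta_k$ becomes a polynomial in these coordinates. Its monomials are triples $\mu_1\mu_2\mu_3$ of words in $x$ and $y$. Each color occurs at $k$ legs, so the three words contain the same number of letters $y$. We call this number the {\em level}.

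Removing the row of unit triangles along side $2$ and using~\eqref{eq:H} gives
\begin{equation}\label{eq:peel}
\Theta_k(u;t;w)=\Theta_{k-1}(u_1,\ldots,u_{k-1};\,R_{u_k,w_1}t;\,w_2,\ldots,w_k)\qquad(t\in V^{\otimes k}),
\end{equation}
where $\Theta_0=1$ and the linear maps $R_{a,b}:V^{\otimes k}\to V^{\otimes(k-1)}$ are defined by
$$
R_{a,b}(z)=\det(a,z,b),\qquad R_{a,b}(z\otimes t)=z\otimes R_{a,b}(t)-a\otimes R_{z,b}(t).
$$

\begin{lem}\label{lem:row}
If $z_1,\ldots,z_k$ lie in a plane, then for all $a,b\in V$,
\begin{multline}\label{eq:row}
R_{a,b}(z_1\otimes\cdots\otimes z_k)=\det(a,z_k,b)\,z_1\otimes\cdots\otimes z_{k-1}\\
-\sum_{i=1}^{k-1}\det(z_i,z_{i+1},b)\,z_1\otimes\cdots\otimes z_{i-1}\otimes a\otimes z_{i+2}\otimes\cdots\otimes z_k.
\end{multline}
\end{lem}

\begin{proof}
Coplanar vectors satisfy $\det(z,z'',b)z'-\det(z',z'',b)z=\det(z,z',b)z''$. By downward induction on $i$, this gives
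$$
R_{z_i,b}(z_{i+1}\otimes\cdots\otimes z_k)=\det(z_i,z_{i+1},b)\,z_{i+2}\otimes\cdots\otimes z_k.
$$
Now unfold the recursion for $R_{a,b}$.
\end{proof}

If $w_1=e_3$, which lies in $U_2$, then the sum in~\eqref{eq:row} vanishes. Hence
\begin{equation}\label{eq:spec}
\Theta_k\big|_{x_{w_1}=1,\,y_{w_1}=0}=x_{u_k}x_{v_k}\,\Theta_{k-1}(u_1,\ldots,u_{k-1};v_1,\ldots,v_{k-1};w_2,\ldots,w_k).
\end{equation}
In particular, the monomial of level $0$ has coefficient $1$ in $\Theta_k$.

Fix a positive integer $m$. For a word $\mu$ in $x$ and $y$, of any length, define
\begin{equation}\label{eq:phi}
\varphi(\mu):=\prod_{\text{letters $y$ of $\mu$}}\bigl(m+\text{the number of letters $x$ to its left}\bigr).
\end{equation}
This weight is a matrix product state of the kind used for exclusion processes~\cite{DEHP}. Averaging over one side with this weight makes the honeycomb small.

\begin{lem}\label{lem:cancel}
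Let $\mu_1$ and $\mu_3$ be words of length $m$, each with $r$ letters $y$. Then
$$
\Bigl|\sum_{\mu_2}\varphi(\mu_2)\cdot(\text{coefficient of $\mu_1\mu_2\mu_3$ in $\Theta_m$})\Bigr|\leq(3m)^r.
$$
\end{lem}

\begin{proof}
For $\xi=(\xi_1,\xi_2,\xi_3)\in V$, let $\Phi_k(\xi)\in V^{\otimes k}$ be the sum of $\varphi(\mu)\mu$ over the words $\mu$ of length $k$, with $x$ replaced by $\xi$ and $y$ by $e_3$. Let $\partial_a$ be the derivative with respect to $\xi$ in the direction $a$. We claim that $R_{a,b}\Phi_k=L_{a,b}\Phi_{k-1}$, where
$$
L_{a,b}:=\det(a,\xi,b)+\det(a,e_3,b)\Bigl(m+\sum_i\xi_i\partial_{e_i}\Bigr)-\det(\xi,e_3,b)\,\partial_a .
$$
Apply~\eqref{eq:row} to each word. Its first term gives the first two terms of $L_{a,b}$, according to whether the word ends in $x$ or $y$. In the $i$th summand, only words with $xy$ or $yx$ in positions $i,i+1$ contribute, with opposite determinants. Since
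$$
\varphi(\mu'xy\mu'')-\varphi(\mu'yx\mu'')=\varphi(\mu'x\mu''),
$$
these summands add up to $\det(\xi,e_3,b)\,\partial_a\Phi_{k-1}$. This proves the claim.

Let $u_i\in\{e_1,e_2\}$ and $w_i\in\{e_3,e_1\}$ be the inputs given by $\mu_1$ and $\mu_3$. By~\eqref{eq:peel}, the sum in the lemma is the value at $\xi=e_2$ of the polynomial
$$
L_{u_m,w_1}L_{u_{m-1},w_2}\cdots L_{u_1,w_m}\,1.
$$
Each operator here acts on a polynomial of degree less than $m$. If $b=e_3$, then $L_{a,b}$ multiplies by a coordinate of $\xi$, up to sign. Each of the other $r$ operators multiplies the sum of the absolute values of the coefficients by at most $1+(2m-1)+(m-1)<3m$.
\end{proof}

\subsection{The growth of the honeycomb}

Let $Z_r$ be the sum of the absolute values of the coefficients of level $r$ in $\Theta_m$. To estimate it we use two known descriptions of colorings: as foldings of the triangular lattice~\cite{DG}, and as puzzles (see~\cite{KZJ} and~\cite[Section~5]{GG}).

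\begin{lem}\label{lem:growth}
For $1\leq r\leq m$ we have $Z_r\leq m^{3r}(6m^2/r^2)^{r^2}$. If moreover $7r-6\leq m$, then $Z_r\geq2^{(r-1)(r-2)/2}$.
\end{lem}

\begin{proof}
Transfer the colors to the edges of the unit triangles. Let $\zeta=\exp(2\pi\sqrt{-1}/3)$. An edge has {\em type} $i$ if it is parallel to side $i$, and we orient it in the direction $\zeta^{i-1}$. On every unit triangle the types $1,2,3$ appear counterclockwise. A coloring therefore gives each unit triangle a permutation, from types to colors, whose sign is the sign of the dual vertex.

There is a piecewise affine map $\psi$ to $\C$ that increases by $\zeta^{c-1}$ along each edge of color $c$, because the increments around a unit triangle sum to zero. On a unit triangle, the linear part of $\psi$ is the identity, a reflection or a rotation by $\pm120^\circ$, according as its permutation is trivial, a transposition or a $3$-cycle. The integral of the Jacobian of a piecewise affine map depends only on its boundary values. Applied to $\psi$, this shows that all colorings with a given boundary have the same sign. Hence $Z_r$ is the number of colorings of level $r$.

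Now apply the same fact to $\psi-\mathrm{id}$. Its Jacobian is $3$ on triangles with a $3$-cycle and $0$ on all others. It maps the boundary onto a positively oriented equilateral triangle of side $r|\zeta-1|=r\sqrt3$. So exactly $r^2$ unit triangles carry a $3$-cycle.

These triangles, their $3$-cycles and the boundary colors determine the coloring. Indeed, if a triangle carries the transposition $(i\,j)$, then its neighbors across the edges of types $i$ and $j$ carry $(i\,j)$ or a $3$-cycle. So the triangles carrying $(i\,j)$ form straight strips that end on the boundary or at a $3$-cycle, and the color at an end forces the whole strip. Therefore $Z_r\leq\binom mr^3\binom{m^2}{r^2}2^{r^2}$, which gives the upper bound.

For the lower bound we use the puzzle rule of Knutson, Tao and Woodward~\cite{KTW}. A Littlewood--Richardson coefficient whose partitions fit in an $r\times(m-r)$ box counts puzzles of side $m$ with a prescribed boundary, having $r$ labels $1$ and $m-r$ labels $0$ on each side. The pieces are unit triangles labeled $000$ or $111$, and a rhombus labeled $0101$ that may be rotated but not reflected. Cut each rhombus into two unit triangles by an edge labeled $2$. After reflecting all puzzles if necessary, both halves read $0,1,2$ counterclockwise. Coloring each edge by its type plus its label, modulo $3$, embeds these puzzles in the colorings of level $r$.

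It remains to find a large coefficient. By the hive rule~\cite{KT,Bu}, $c^\nu_{\lambda\lambda}$ counts the integer functions on $\{(a,b,c)\in\mathbb Z_{\geq0}^3:a+b+c=r\}$, up to an additive constant, with two properties. The increments are $\lambda$ along each of two consecutive sides and $\nu$ along the third. In each unit rhombus, the sum at the obtuse vertices is at least the sum at the acute ones. The function $2(ab+bc+ca)$ satisfies each rhombus inequality with slack $2$. After adding a linear function, its increments are
$$
\lambda_i=4(r-i),\qquad\nu_i=6r-4i-2\qquad(1\leq i\leq r).
$$
We may add $0$ or $1$ independently at each of the $(r-1)(r-2)/2$ interior points. Hence $c^\nu_{\lambda\lambda}\geq2^{(r-1)(r-2)/2}$, and the partitions fit in the box because $\nu_1=6r-6\leq m-r$.
\end{proof}

\section{Chord diagrams and the restriction to three planes}\label{sec:planes}

In this section, we turn part of a row of~\eqref{eq:a} into an identity among chord diagrams and honeycombs.

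\subsection{Chord diagrams}

Consider a row of points, each point $z$ carrying variables $x_z,y_z$. A {\em nonintersecting diagram} joins some pairs of points by disjoint noncrossing chords and marks every other point with $x$ or $y$. We require that no marked point lies under a chord and that every mark $y$ is to the left of every mark $x$. We identify the diagram with the product of the variables $x_z$ or $y_z$ given by its marks and of the factors
$$
[zz']:=x_zy_{z'}-y_zx_{z'}
$$
given by its chords, where $z$ is the left end. For a word $\mu$, let $\inv(\mu)$ be the number of pairs consisting of an $x$ and a later $y$.

\begin{lem}\label{lem:chord}
The following statements hold.
\begin{enumerate}
\item The nonintersecting diagrams form a basis of the multilinear polynomials. If the variables in a block of consecutive points are identified, then the diagrams with a chord inside the block vanish, and the others form a basis of the polynomials of the resulting multidegree.
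\item A word $\mu$ is a nonnegative combination of nonintersecting diagrams. The coefficients of those with $j$ chords sum to at most $\binom{\inv(\mu)}{j}$, with equality for $j=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Reading left ends of chords as $x$ and right ends as $y$ is a bijection from diagrams to words; its inverse is parenthesis matching. This word is the leading monomial of the diagram when $x$-degrees are compared lexicographically from the left. A diagram has no chord inside the block exactly when its word has the form $y\cdots yx\cdots x$ on the block. These words represent each monomial once after the identification, which proves (1).

If $\inv(\mu)=0$, then $\mu$ is a diagram. Otherwise apply $x_zy_{z'}=y_zx_{z'}+[zz']$ to two adjacent points. Both the swapped word and the word with $z,z'$ deleted have smaller $\inv$, so (2) follows by induction and Pascal's rule.
\end{proof}

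From now on there are three rows of points, called {\em sides}, and a {\em diagram} $B$ is a triple of nonintersecting diagrams. For an integer $m$ put
$$
k=k(B):=\max(0,\ m-\text{the number of chords of }B).
$$
Suppose that each side of $B$ has at least $k$ marks $x$. Let $G_B$ be the polynomial obtained from $B$ by deleting the first $k$ marks $x$ on each side and multiplying by $\Theta_k$ evaluated at those $3k$ points.

\subsection{Webs on three planes}

The proof of the next result adapts Kuperberg's curvature argument~\cite{Ku}.

\begin{prop}\label{prop:planes}
Let $M$ be a non-elliptic web with $3m$ more inward than outward legs, where $m\in\mathbb Z$. Cut its boundary circle into sides $1,2,3$, ordered and read counterclockwise. On side $i$, give each inward leg a vector of $U_i$ and each outward leg the covector $\eta_i$. Then either $[M]=0$, or $[M]=G_B$ for a diagram $B$ on the inward legs.
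\end{prop}

\begin{proof}
We use induction on the number of interior vertices. Suppose first that two consecutive legs on side $i$ are in one of the following positions.
\begin{itemize}
\item They are the ends of one edge, or they are outward legs at one vertex. Then $[M]=0$.
\item They are inward legs $z,z'$ at one vertex. Since $\det(z,z',\cdot)=[zz']\eta_i$, we may replace them and the vertex by one outward leg and a factor $[zz']$. This lowers $m$ by $1$. We apply the induction hypothesis and add the chord $zz'$.
\item They are adjacent outer edges of an $\mathsf H$, at different vertices. Then one carries some $z\in U_i$ and the other carries $\eta_i$. Since $\eta_i(z)=0$, the second term of~\eqref{eq:H} vanishes. We may delete the $\mathsf H$ and exchange the two inputs, which does not change the order of the inward legs.
\end{itemize}
These operations create no interior face. So we may assume that none of the three situations occurs.

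The legs of a connected component cut the circle into {\em gaps}. For a gap, let $t$ be the number of interior vertices along the adjacent face of that component. For an interior face, let $s\geq6$ be its number of sides. Euler's formula for the component reads
\begin{equation}\label{eq:euler}
\sum_{\text{gaps}}(3-t)+\sum_{\text{interior faces}}(6-s)=6.
\end{equation}
Call a gap {\em straight} if it lies within one side. By our assumption, a straight gap containing no leg of $M$ has $t\geq3$. If some straight gap contained a leg, a minimal such gap would contain all legs of some component. All gaps of that component but one would be straight and free of legs, contrary to~\eqref{eq:euler}. Hence every straight gap has $t\geq3$.

It follows that a component without interior vertices is an edge between two different sides. Any other component has $t\geq1$ at every gap, and at most three gaps that are not straight. By~\eqref{eq:euler}, it has exactly three, each with $t=1$, all straight gaps have $t=3$, and all interior faces are hexagons. Its dual triangulation is then a flat disk with three straight sides meeting at angles of $60^\circ$, that is, an equilateral triangle. So the component is a honeycomb, possibly with all orientations reversed.

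By planarity there is at most one honeycomb. Along side $i$ we meet first the edges to side $i-1$, then the legs of the honeycomb, and then the edges to side $i+1$. An edge from an inward leg $z$ on side $i$ contributes $\eta_{i-1}(z)=y_z$ in the first case and $\eta_{i+1}(z)=x_z$ in the last. If $m>0$, the honeycomb is inward of size $m$. If $m=0$, there is none. If $m<0$, it is reversed, and it contributes $1$: a cyclic shift of the colors turns its value into the coefficient of level $0$ in $\Theta_{-m}$. In each case $[M]=G_B$ for a diagram $B$ without chords.
\end{proof}

\subsection{The local identity}

Fix $T$ with $\omega(T)=\pi\,1^m2^m3^m\,\tau$. Let $\N$ be the set of tableaux $T'\in\SYT(n,n,n)$ whose word has the form $\pi\sigma\tau$, so that $|\N|\leq27^m$. Let $\lambda$ count the letters of $\pi$, and put $p=\lambda_1-\lambda_2$ and $p'=\lambda_2-\lambda_3$. We work with the three rows of points
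$$
u_{1-p},\ldots,u_m\in U_1,\qquad v_1,\ldots,v_m\in U_2,\qquad w_1,\ldots,w_{m+p'}\in U_3,
$$
where $u_j=q$ for all $j\leq0$ and $w_j=q'$ for all $j>m$. Diagrams with a chord between two copies of $q$ or of $q'$ are discarded. By Lemma~\ref{lem:chord}, the other diagrams form a basis. Define
$$
F:=\prod_{j=m-p+1}^my_{u_j}\prod_{j=1}^{p'}x_{w_j}\prod_{i=1}^m\bigl(x_{u_{i-p}}x_{v_i}x_{w_{i+p'}}+y_{u_{i-p}}y_{v_i}y_{w_{i+p'}}\bigr).
$$

\begin{prop}\label{prop:local}
There are pairwise disjoint, possibly empty, subsets $\N_B\subseteq\N$ such that
\begin{equation}\label{eq:local}
F=\sum_Ba_BG_B,\qquad\text{where}\quad a_B=\sum_{T'\in\N_B}a_{TT'}.
\end{equation}
\end{prop}

\begin{proof}
Substitute $e_\pi$ and $e_\tau$ for the first and last vectors in~\eqref{eq:a}, leaving the middle $3m$ vectors $z$ free. If the term of $T'$ survives, then Lemma~\ref{lem:tri} gives $\pi\sigma\tau\preceq\omega(T')\preceq\omega(T)$ for some rearrangement $\sigma$ of $1^m2^m3^m$. This forces $T'\in\N$. Thus
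\begin{equation}\label{eq:window}
\Delta_T(e_\pi,z,e_\tau)=\sum_{T'\in\N}a_{TT'}\,[W_{T'}](e_\pi,z,e_\tau).
\end{equation}

Let $M_{T'}$ be the part of $W_{T'}$ between two vertical lines enclosing the middle $3m$ letters. It is a non-elliptic web. It has $p$ inward and $p'$ outward legs on the left line, and $p'$ inward and $p$ outward legs on the right line. The input $e_\pi$ produces the top state on the left line. By weight, the part fed with $e_\tau$ extracts the coefficient of the top state on the right line. Hence $[W_{T'}](e_\pi,z,e_\tau)$ is the value of $[M_{T'}]$ with inputs $e_1,e_3^*$ on the left, $z$ below, and $e_3,e_1^*$ on the right.

Take $z=(u_1,\ldots,u_m,v_1,\ldots,v_m,w_1,\ldots,w_m)$, and let $g$ be the matrix with columns $q,-e_1,q'$. For generic $q,q'$ we have
$$
\det g=y_qx_{q'},\qquad e_3^*\circ g^{-1}=\eta_1/x_{q'},\qquad e_1^*\circ g^{-1}=\eta_3/y_q.
$$
Replace $z$ by $g^{-1}z$ in~\eqref{eq:window} and multiply by $y_q^{m+p}x_{q'}^{m+p'}$. By equivariance, the term of $T'$ becomes $a_{TT'}[M_{T'}]$ with inputs $q,\eta_1$ on the left, $z$ below, and $q',\eta_3$ on the right. Count the left line as part of side $1$ and the right line as part of side $3$. By Proposition~\ref{prop:planes}, this value of $[M_{T'}]$ is $0$ or some $G_B$. In the latter case we put $T'$ in $\N_B$.

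On the left side, each column of $T$ contributes $\det(a,b,c)/(y_qx_{q'})$. Here $a$ is $q$ or some $u_j$, $b$ is $-e_1$ or some $v_j$, and $c$ is $q'$ or some $w_j$. The column containing $v_i$ has $a=u_{i-p}$ and $c=w_{i+p'}$, and its determinant is the $i$th binomial in $F$. Every other column has $\det(a,-e_1,c)=y_ax_c$. Multiplying these factors by $y_q^{m+p}x_{q'}^{m+p'}$ gives $F$.
\end{proof}

\section{A weight on diagrams and proofs of Theorems~\ref{thm:local} and~\ref{thm:global}}\label{sec:proof}

\subsection{The weight}

Extend the function $\varphi$ of~\eqref{eq:phi} linearly. For a chord $c$, let $h(c)$ be the number of chords under $c$, including $c$ itself. For a nonintersecting diagram $D$ on one row, we have
\begin{equation}\label{eq:hook}
\varphi(D)=\prod_{\text{chords }c}h(c)\prod_{\text{marks }y}\bigl(m+\text{the number of chords to its left}\bigr).
\end{equation}
To see this, let $x$ and $y$ act on polynomials by $(xf)(t)=f(t+1)$ and $(yf)(t)=tf(t)$. Then $\varphi(\mu)$ is the value at $t=m$ of $\mu$ applied to $1$. Since $x^hy-yx^h=hx^h$, a chord $c$ together with the chords under it acts as $x^{h(c)}$ times the product of their values of $h$. This gives~\eqref{eq:hook}.

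The {\em level} of a diagram $B$ is its $y$-degree on side $2$, that is, the number of chords and marks $y$ there. If $B$ has level $r$ and its second side is $D$, define
$$
\deg B:=r+\text{the number of chords on side }1,\qquad\wt(B):=\varphi(D)/r!.
$$
Side $2$ will always have at most $m$ points, so~\eqref{eq:hook} gives
\begin{equation}\label{eq:wt}
1/r!\leq\wt(B)\leq(2m)^r/r!\leq8^m.
\end{equation}
For a polynomial $P=\sum_BP_BB$, let $P[d]$ be the sum of its terms with $\deg B=d$, and put
$$
\wt(P):=\sum_BP_B\wt(B),\qquad\|P\|:=\sum_B|P_B|\wt(B).
$$
We use the same notation for $\Theta_k$ with $k\leq m$, keeping $m$ fixed in $\varphi$. Put $\theta_d:=\|\Theta_m[d]\|$.

\begin{lem}\label{lem:sub}
The polynomial $G_B$ equals $B$ plus terms of larger degree, and
$$
\|G_B[\deg B+d]\|\leq\wt(B)\,\theta_d\qquad(d\geq0).
$$
\end{lem}

\begin{proof}
Let $k=k(B)$. Placing a diagram $B'$ on the first $k$ marks $x$ of each side of $B$ gives a diagram $B*B'$ of degree $\deg B+\deg B'$, which may be one that is discarded. The polynomial $G_B$ is obtained by applying this operation to the expansion of $\Theta_k$. The only term of $\Theta_k$ of level $0$ has all marks $x$ and coefficient $1$. This proves the first claim.

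We next show that $\wt(B*B')\leq\wt(B)\wt(B')$. Let $B$ and $B'$ have levels $s$ and $t$, with $j\leq s$ and $j'$ chords on side $2$. By the hook formula for forests~\cite[Section~5.1.4]{Kn}, $j!/\prod h(c)$ is the number of ways to list the $j$ chords of $B$ so that each comes after those under it. Such a list for $B$, followed by one for $B'$, is such a list for $B*B'$. So the first product in~\eqref{eq:hook} for $B*B'$ exceeds the product of those for $B$ and $B'$ by a factor of at most
$$
\binom{j+j'}{j}\leq\prod_{i=1}^{j'}\Bigl(1+\frac si\Bigr).
$$
The marks $y$ of $B$ keep their factors. The factor of each of the $t-j'$ marks $y$ of $B'$ is multiplied by at most $1+s/m$. Since $t\leq m$, the total ratio is at most $\prod_{i=1}^t(1+s/i)=\binom{s+t}{s}$, as required.

It remains to show that $\|\Theta_k[d]\|\leq\theta_d$. The substitution $x_{w_1}=1$, $y_{w_1}=0$ sends a diagram to $0$ or to a diagram: it deletes a mark $x$ at $w_1$, and turns a chord from $w_1$ into a mark $y$ at its other end. Only side $3$ changes, so degree and weight are preserved. Hence~\eqref{eq:spec} gives $\|\Theta_{k-1}[d]\|\leq\|\Theta_k[d]\|$ for $1\leq k\leq m$.
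\end{proof}

\begin{lem}\label{lem:small}
Let $d\geq1$ and $C\geq2$.
\begin{enumerate}
\item Suppose that every monomial of $P$ has $y$-degrees of the form $(p+r,r,r)$ on the three sides, and that for each $r\leq d$ the absolute values of the corresponding coefficients sum to at most $C^r$. Then $\|P[d]\|\leq2(6m^2C)^d$.
\item We have $|\wt(\Theta_m[d])|\leq2(9m^4)^d$.
\end{enumerate}
\end{lem}

\begin{proof}
Write a monomial with $y$-degrees $(p+r,r,r)$ as a triple of words $\mu_1\mu_2\mu_3$, placing $y$ before $x$ among the copies of $q$ and of $q'$. It contributes to degree $d$ only if $r\leq d$. The word $\mu_1$ has $m-r$ letters $x$, and a later $y$ must sit at one of $u_1,\ldots,u_m$. So $\inv(\mu_1)\leq m^2$, and similarly $\inv(\mu_3)\leq mr$.

By Lemma~\ref{lem:chord}, the three words expand nonnegatively. For $\mu_1$, the coefficients of the diagrams with $d-r$ chords sum to at most $m^{2(d-r)}$. For $\mu_3$, all coefficients sum to at most $\sum_{j\leq r}\binom{mr}{j}\leq(3m)^r$. For $\mu_2$, the weighted sum of the coefficients is $\varphi(\mu_2)/r!\leq(2m)^r$. So the part of degree $d$ of the monomial has norm at most $(6m^2)^d$. Summing over the monomials gives (1).

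For (2), take $p=p'=0$ and sum over $\mu_2$ first. By Lemma~\ref{lem:cancel}, each of the at most $m^{2r}$ pairs $(\mu_1,\mu_3)$ of level $r$ contributes at most $m^{2(d-r)}(3m)^{2r}$ in absolute value. The total is at most $m^{2d}\sum_{r\leq d}(9m^2)^r\leq2(9m^4)^d$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:local}}

For the coefficients in~\eqref{eq:local}, let
$$
\alpha_d^{\pm}:=\sum_{\deg B=d}\max(\pm a_B,0)\,\wt(B),\qquad\alpha_d:=\alpha_d^++\alpha_d^-,\qquad\beta_d:=\min(\alpha_d^+,\alpha_d^-).
$$
The following proposition contains the main step.

\begin{prop}\label{prop:main}
Let $m\geq3$ and $r=\lceil m/7\rceil$. Suppose that $K\geq9m^4$ and
\begin{equation}\label{eq:K}
8r(34K)^2<2^{(r-3)/2}.
\end{equation}
Then there is $d\geq1$ with $\theta_d>K^d$ and $2\beta_d>K^d$.
\end{prop}

\begin{proof}
Let $B_0$ be the diagram with marks $y$ on the copies of $q$ and marks $x$ elsewhere. The polynomial $F$ has a single monomial of level $0$, so $F[0]=B_0$ by Lemma~\ref{lem:chord}. Comparing degree $0$ in~\eqref{eq:local}, we find that $a_{B_0}=1$ and that $a_B=0$ for the other diagrams of degree $0$. Also $G_{B_0}=y_q^px_{q'}^{p'}\Theta_m$, so $G_{B_0}[d]$ has the same norm and weight as $\Theta_m[d]$.

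For $d\geq1$, the part of degree $d$ of~\eqref{eq:local} is
\begin{equation}\label{eq:degd}
F[d]=G_{B_0}[d]+\sum_{\deg B=d}a_BB+\sum_{0<\deg B<d}a_BG_B[d].
\end{equation}
The middle sum has norm $\alpha_d$ and weight $\alpha_d^+-\alpha_d^-$. By Lemma~\ref{lem:sub}, the last sum has norm at most
$$
S_d:=\sum_{s=1}^{d-1}\alpha_s\theta_{d-s}.
$$
Lemma~\ref{lem:small} with $C=m$ gives $\|F[d]\|\leq2(6m^3)^d\leq K^d/2$, and it also gives $|\wt(\Theta_m[d])|\leq2K^d$. Taking norms and then weights in~\eqref{eq:degd}, we obtain
$$
|\alpha_d-\theta_d|\leq\tfrac12K^d+S_d,\qquad\alpha_d-2\beta_d=|\alpha_d^+-\alpha_d^-|\leq\tfrac52K^d+S_d.
$$
Together these show that $\gamma_d:=\max(\alpha_d,\theta_d)$ satisfies
$$
\gamma_d\leq\min(\theta_d,2\beta_d)+3K^d+2\sum_{s=1}^{d-1}\gamma_s\gamma_{d-s}.
$$

Suppose that $\min(\theta_d,2\beta_d)\leq K^d$ for all $d\geq1$. Then for $0\leq t\leq1/(34K)$, the polynomial $\Gamma(t):=\sum_{d\geq1}\gamma_dt^d$ satisfies
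$$
\Gamma(t)\leq\frac{4Kt}{1-Kt}+2\Gamma(t)^2<\frac18+2\Gamma(t)^2.
$$
So $\Gamma(t)\neq1/4$ on this interval. As $\Gamma(0)=0$, we conclude that $\Gamma(1/(34K))<1/4$.

A diagram of level $r$ in $\Theta_m$ has at most $r$ chords on each side. Its degree therefore lies between $r$ and $2r$, and it is a signed sum of at most $8^r$ monomials. By~\eqref{eq:wt} and~\eqref{eq:K},
$$
Z_r\leq8^r\,r!\sum_{d=r}^{2r}\theta_d\leq\bigl(8r(34K)^2\bigr)^r<2^{r(r-3)/2}.
$$
Since $7r-6\leq m$, this contradicts Lemma~\ref{lem:growth}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:local}}]
For (1), take $K=9m^4$. Since $m\leq7r$, the left side of~\eqref{eq:K} is less than $2^{42}r^9$. If $m\geq2000$, then $r\geq286$, and so $42+9\log_2r<(r-3)/2$. Proposition~\ref{prop:main} gives $\beta_d>0$ for some $d$. Thus some $a_B$ is negative, and hence so is some $a_{TT'}$.

For (2), take $K=2^{m/30}$. For large $m$ the hypotheses of Proposition~\ref{prop:main} hold, because $1/15<1/14$. Let $d$ be the degree that it provides. We claim that $d>m/1000$. For $1\leq s\leq m/1000$ we have
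$$
(6m^2/s^2)^s\leq(6\cdot10^6)^{m/1000}<2^{0.023m},
$$
so Lemma~\ref{lem:growth} gives $Z_s\leq(m^32^{0.023m})^s$. If $d\leq m/1000$, then Lemma~\ref{lem:small} with $p=p'=0$ gives $\theta_d\leq2(6m^52^{0.023m})^d$. For large $m$ this is at most $K^d$, which proves the claim.

It follows that $\alpha_d^+$ and $\alpha_d^-$ both exceed $2^{m^2/30000-1}$. On the other hand, \eqref{eq:wt} and $|\N|\leq27^m$ give
$$
\alpha_d^\pm\leq216^m\max_{T'\in\N}\max(\pm a_{TT'},0).
$$
This proves (2). None of the estimates depends on $n$, $\pi$ or $\tau$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:global}}

Part (1) and the lower bounds in (2) follow from Theorem~\ref{thm:local} with $\omega(T)=1^n2^n3^n$.

For the upper bound in (2), draw $\Delta_T$ in a disk as $n$ tripods with straight edges in general position. There are $X\leq9\binom n2$ crossings. Resolving them by~\eqref{eq:H} gives $2^X$ webs, each with at most $3n+3X$ edges, where a circle counts as an edge. Removing a circle, a bigon or a square lowers the number of edges, and replaces a web by a combination whose coefficients have absolute sum at most $3$. Hence
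$$
\sum_{T'}|a_{TT'}|\leq2^X3^{3n+3X}=2^{O(n^2)}.
$$

For (3), put $m=2000$. At most $27^n(1-27^{-m})^{\lfloor n/m\rfloor}$ words of length $3n$ avoid the factor $1^m2^m3^m$. The number of rows is $2(3n)!/(n!\,(n+1)!\,(n+2)!)$, which has order $27^n/n^4$. So (3) follows from Theorem~\ref{thm:local}. \qed

\section{Webs of higher rank and proof of Theorem~\ref{thm:rank}}\label{sec:rank}

Let $V=\C^N$, and let $T$ be a rectangular standard tableau with $N$ rows. For $1\leq i<N$, match the letters $i$ of $\omega(T)$ with later letters $i+1$ as parentheses, and join them by semicircles labeled $i$. Perturb the picture in any way that removes multiple crossing points and keeps the arcs transverse to vertical lines, without creating new crossings. An arc labeled $i$ carries $\Lambda^iV$. We define $[W_T]$ by reading from left to right.
\begin{itemize}
\item At a letter $i$, wedge the incoming factor $\Lambda^{i-1}V$ with the input vector. Here $\Lambda^0V$ and $\Lambda^NV$ are identified with $\C$.
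\item At a crossing with labels $i<j$, insert the $\mathsf H$ whose middle edge has label $j-i$. That is, comultiply $\Lambda^jV\to\Lambda^iV\otimes\Lambda^{j-i}V$, and wedge the factor $\Lambda^{j-i}V$ with the incoming $\Lambda^iV$. Choose the sign so that $e_1\wedge\cdots\wedge e_i$ and $e_1\wedge\cdots\wedge e_j$ pass through unchanged.
\end{itemize}
The proof of Lemma~\ref{lem:tri} applies without change. So these invariants form a basis, with a unitriangular transition matrix $(a_{TT'})$. For $N=2$ and $N=3$ they are the web bases considered above.

\begin{proof}[{\bf Proof of Theorem~\ref{thm:rank}}]
Let $\omega(T)=\pi\,1^m2^m3^m\,\tau$, and define $\N$ as before. The identity~\eqref{eq:window} still holds. Let a bar denote deletion of all letters greater than $3$. Then $T'\mapsto\overline{T'}$ is a bijection from $\N$ to the corresponding set for the three-row tableau $\overline T$.

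Take the middle inputs $z$ in the span $\C^3$ of $e_1,e_2,e_3$. Reading from left to right between the two vertical lines, each arc labeled $j\geq3$ carries a multiple of $e_1\wedge\cdots\wedge e_j$, and each arc labeled $i\leq2$ carries an element of $\Lambda^i\C^3$. Indeed, an $\mathsf H$ with labels $i<j$ restricts to a $\GL_j$-equivariant map on the irreducible module $\Lambda^i\C^j\otimes\Lambda^j\C^j$. By our choice of sign, it therefore acts as a plain crossing whenever $j\geq3$. The arcs labeled $3$ or more may thus be erased, and
$$
[W_{T'}](e_\pi,z,e_\tau)=[W_{\overline{T'}}](e_{\bar\pi},z,e_{\bar\tau}),\qquad\Delta_T(e_\pi,z,e_\tau)=\Delta_{\overline T}(e_{\bar\pi},z,e_{\bar\tau}).
$$
By Lemma~\ref{lem:tri}, the functions $[W_{\overline{T'}}](e_{\bar\pi},\cdot\,,e_{\bar\tau})$ for $T'\in\N$ are linearly independent. Comparing~\eqref{eq:window} for $T$ and for $\overline T$ gives $a_{TT'}=a_{\overline T\,\overline{T'}}$ for all $T'\in\N$. The entries found in the proof of Theorem~\ref{thm:local} are among these.
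\end{proof}

Theorem~\ref{thm:rank} makes no claim about the rotation-invariant $\SL_4$-web basis of Gaetz, Pechenik, Pfannerer, Striker and Swanson~\cite{GPPSS}. We close with this case and two further questions.

\begin{prob}
Does the transition matrix to the basis of~\cite{GPPSS} have negative entries? What is the least $n$ for which Conjecture~\ref{conj} fails? Which polytabloids expand nonnegatively in $\SL_3$-webs?
\end{prob}

\end{document}
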